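\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Uniqueness and blow-up along the whole critical surface for two coupled Gross-Pitaevskii equations with attractive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two coupled Gross-Pitaevskii equations in $\R^2$ with attractive interactions and a prescribed mass for each component. Minimizers exist below a critical surface in the space of the three interaction strengths. Their blow-up has been described only at the segment of this surface on which the two intraspecies strengths agree. We prove that at every point of the surface the limit system has exactly one positive normalized solution up to translations and dilations, and that this solution is nondegenerate. This gives the exact blow-up rate, profile and location along the whole surface, together with the local uniqueness of minimizers. For arbitrary radial nondecreasing traps, we prove that the nonnegative minimizer is unique in the entire subcritical range.
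\end{abstract}

\section{Introduction}

This paper deals with normalized solutions of the Gross-Pitaevskii system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+V_1(x)u_1=\mu_1u_1+b_1u_1^3+\beta u_2^2u_1&\text{in }\R^2,\\
-\Delta u_2+V_2(x)u_2=\mu_2u_2+b_2u_2^3+\beta u_1^2u_2&\text{in }\R^2.
\end{cases}
\end{equation}
It models a Bose-Einstein condensate of two species held in the traps $V_1$ and $V_2$. The chemical potentials $\mu_i$ are unknown, $b_i$ measures the interaction within the $i$-th species, and $\beta$ the interaction between the species. We always take $\bb=(b_1,b_2,\beta)\in(0,\infty)^3$. All interactions are then attractive, and the condensate collapses when they are too strong. The traps satisfy
\begin{equation}\label{trap}
V_i\in L^\infty_{\rm loc}(\R^2),\qquad \lim_{|x|\to\infty}V_i(x)=\infty,\qquad \inf V_i=0,\qquad i=1,2.
\end{equation}

Integrals are over $\R^2$ unless a domain is shown, and $H^1$ also stands for the space of real pairs $\bu=(u_1,u_2)$. Put $\beta_{11}=b_1$, $\beta_{22}=b_2$, $\beta_{12}=\beta_{21}=\beta$ and
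\[
T(\bu)=\sum_i\int|\nabla u_i|^2,\qquad N_\bb(\bu)=\frac12\sum_{i,j}\beta_{ij}\int u_i^2u_j^2,\qquad J_\bb=T-N_\bb.
\]
We write $W_i(\bu)=\sum_j\beta_{ij}u_j^2$ and $\bu^\tau(x)=\tau\bu(\tau x)$. Let
\[
\cS=\{\bu\in H^1:\|u_1\|_2=\|u_2\|_2=1\},\qquad
\mathcal X=\Big\{\bu\in H^1:\sum_i\int V_iu_i^2<\infty\Big\}.
\]
Then (\ref{sys}) is the Euler-Lagrange system of
\begin{equation}\label{min}
\hat e(\bb)=\inf_{\bu\in\cS\cap\mathcal X}E_\bb(\bu),\qquad E_\bb(\bu)=J_\bb(\bu)+\sum_i\int V_iu_i^2 .
\end{equation}
Nonnegative minimizers are positive by the strong maximum principle.

Let $Q$ be the unique positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$ \cite{K}, and let $a^*=\|Q\|_2^2$. The Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\frac{a^*}{2}\int u^4\le\int|\nabla u|^2\int u^2
\end{equation}
is an equality for $u=Q$ \cite{W}. For one component, Guo and Seiringer \cite{GS} showed that minimizers blow up with profile $Q$ as the interaction strength increases to $a^*$. Guo, Lin and Wei \cite{GLW} proved local uniqueness near $a^*$. For a class of radial traps, uniqueness for almost every subcritical strength was obtained in \cite{GWZZ}. The two-component problem in which only the total mass is prescribed is treated in \cite{GLWZ}.

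Problem (\ref{min}) was studied by Bao and Cai \cite{BC} and by Guo, Zeng and Zhou \cite{GZZ}. The latter introduced
\begin{equation}\label{O}
\cO(\bb)=\inf_{\bu\in\cS}T(\bu)/N_\bb(\bu)
\end{equation}
and proved that (\ref{min}) has a minimizer if $\cO(\bb)>1$ and none if $\cO(\bb)<1$ \cite[Proposition 2.1]{GZZ}. They also proved uniqueness for small $|\bb|$ \cite[Theorem 1.4]{GZZ}. Their main theorem \cite[Theorem 1.5]{GZZ} describes the blow-up as $(b_1,b_2)\nearrow(a^*-\beta,a^*-\beta)$ with $\beta$ fixed. In that limit both components have the profile $Q$.

Recently Peng, Zeng, Zhang and Zhou \cite{PZZZ} showed that for all $0<b_1,b_2<a^*$ existence and nonexistence are separated by a continuous threshold in $\beta$, at which (\ref{O}) is attained. This threshold can be written as
\begin{equation}\label{bc}
\beta_c(b_1,b_2)=\inf_{\bu\in\cS,\ u_1u_2\not\equiv0}\frac{T(\bu)-\frac{b_1}2\int u_1^4-\frac{b_2}2\int u_2^4}{\int u_1^2u_2^2}.
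\end{equation}
We define the critical surface and the subcritical region by
\[
\Sigma=\{\bb:\ b_1,b_2<a^*,\ \beta=\beta_c(b_1,b_2)\},\qquad
\Omega=\{\bb:\ b_1,b_2<a^*,\ \beta<\beta_c(b_1,b_2)\}.
\]
The blow-up theorem of \cite{GZZ} concerns the segment $\Sigma\cap\{b_1=b_2\}$. Away from this segment the limit system
\begin{equation}\label{free}
-\Delta u_i=\mu_iu_i+W_i(\bu)u_i\quad\text{in }\R^2,\qquad i=1,2,
\end{equation}
does not reduce to a scalar equation. To our knowledge neither uniqueness nor nondegeneracy of its normalized solutions was known there. Our first result gives both.

\begin{thm}\label{thmA}
System (\ref{free}) has a positive solution in $\cS$, for some $(\mu_1,\mu_2)$, if and only if $\bb\in\Sigma$. For every $\bb\in\Sigma$ the following hold.
\begin{enumerate}
\item[\rm(i)] Exactly one such solution $\bU=\bU_\bb$ is radial about the origin and has $T(\bU)=2$. The positive solutions in $\cS$ are the pairs $\bU^\tau(\cdot-x_0)$ with $\tau>0$, $x_0\in\R^2$. They are also exactly the nonnegative minimizers of (\ref{O}).
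\item[\rm(ii)] Let
\[
(L\phi)_i=\big(-\Delta-\mu_i-W_i(\bU)\big)\phi_i-2\sum_j\beta_{ij}U_iU_j\phi_j .
\]
If $\phi\in H^1$ satisfies $(L\phi)_i\in\R U_i$ and $\int U_i\phi_i=0$ for $i=1,2$, then $\phi$ is a linear combination of $\partial_1\bU$, $\partial_2\bU$ and $\dot\bU:=\bU+x\cdot\nabla\bU$.
\item[\rm(iii)] The function $\beta_c$ is real analytic, and $\partial\beta_c/\partial b_i=-\int U_i^4\big/\big(2\int U_1^2U_2^2\big)$.
\end{enumerate}
\end{thm}

If $b_1=b_2$, then $U_1=U_2=Q/\|Q\|_2$. If $b_1\ne b_2$, the equations show that $U_1\ne U_2$ and that neither component is a dilate of $Q/\|Q\|_2$.

The proof also applies when the frequencies are prescribed instead of the masses.

\begin{cor}\label{cor}
If $0<\beta<\sqrt{b_1b_2}$, then for any given $(\mu_1,\mu_2)$ system (\ref{free}) has at most one positive solution in $H^1$, up to translations.
\end{cor}

This was known for small $\beta$, see \cite{I,WY}. For $\mu_1=\mu_2$ and $\beta<\min\{b_1,b_2\}$ it was recently proved by Chen, Liu, Wei and Yang \cite{CLWY}, whose theorem also covers dimension three.

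We return to the trapped problem. For radial nondecreasing traps, the smallness assumption of \cite[Theorem 1.4]{GZZ} can be removed.

\begin{thm}\label{thmB}
Let $V_1,V_2$ satisfy (\ref{trap}) and be nondecreasing functions of $|x|$. Then (\ref{min}) has exactly one nonnegative minimizer for every $\bb\in\Omega$.
\end{thm}

The next theorem says that $\bU$ is the only possible blow-up profile, whatever the shape of the traps.

\begin{thm}\label{thmC}
Let $V_1,V_2$ be continuous and satisfy (\ref{trap}). Let $\bb_k\in\Omega\cup\Sigma$, $\bb_k\to\bb^*\in\Sigma$, and let $\bu_k\in\cS\cap\mathcal X$ be nonnegative with $E_{\bb_k}(\bu_k)-\hat e(\bb_k)\to0$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\bu_k$ converges in $\mathcal X$ to a minimizer of $\hat e(\bb^*)$.
\item[\rm(ii)] $\hat e(\bb^*)=\min(V_1+V_2)$, $\ell_k:=(2/T(\bu_k))^{1/2}\to0$, and $\ell_k\bu_k(z_k+\ell_k\,\cdot)\to\bU_{\bb^*}$ in $H^1$, where $z_k$ tends to a global minimum point of $V_1+V_2$.
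\end{enumerate}
If $V_1$ and $V_2$ have a common zero, only {\rm(ii)} occurs.
\end{thm}

In particular, a minimizer exists at $\bb^*\in\Sigma$ whenever $\hat e(\bb^*)<\min(V_1+V_2)$. This extends \cite[Theorem 1.3(ii)]{GZZ} to all of $\Sigma$. Theorem \ref{thmC} also shows that monotonicity cannot be dropped from Theorem \ref{thmB}. For $V_1=V_2=(|x|-1)^2$, minimizers near $\Sigma$ concentrate at a point of the unit circle, so rotations produce infinitely many of them.

To determine the rate, we make the following assumption.
\begin{itemize}
\item[(V)] $V_1,V_2\in C^\alpha_{\rm loc}(\R^2)$ satisfy (\ref{trap}) and grow at most polynomially. Their common zeros form a finite set $\Lambda=\{x_1,\dots,x_l\}$. There are $p>0$ and a nonempty set $\bar\Lambda\subset\Lambda$ such that, for $x_j\in\bar\Lambda$,
\[
t^{-p}V_i(x_j+tx)\to h_{ij}(x)\quad\text{locally uniformly as }t\searrow0,
\]
with $h_{1j}+h_{2j}>0$ on $\R^2\setminus\{0\}$. For $x_j\in\Lambda\setminus\bar\Lambda$, $(V_1+V_2)(x)/|x-x_j|^p\to\infty$ as $x\to x_j$.
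\end{itemize}
All potentials in \cite[Theorem 1.5]{GZZ} satisfy (V), with $h_{ij}=\kappa_{ij}|x|^p$ and $\kappa_{ij}\ge0$. Fix $\bb^*\in\Sigma$, let $\bU=\bU_{\bb^*}$, and define
\[
H_j(y)=\sum_i\int h_{ij}(x+y)U_i^2(x)\,dx,\qquad x_j\in\bar\Lambda.
\]
Each $H_j$ is smooth and positive and tends to infinity with $|y|$. Set
\begin{equation}\label{const}
\begin{gathered}
\gamma=\min_{j,y}H_j(y),\qquad \cZ=\{(x_j,y)\in\bar\Lambda\times\R^2:H_j(y)=\gamma\},\\
A=\int U_1^2U_2^2,\qquad \lambda=\Big(\frac{p\gamma}{2A}\Big)^{\frac1{p+2}}.
\end{gathered}
\end{equation}
Our main results on blow-up are as follows.

\begin{thm}\label{thmD}
Assume {\rm(V)}. Let $\bb_k=(b_{1k},b_{2k},\beta_k)\in\Omega$ tend to an arbitrary point $\bb^*\in\Sigma$, let $\bu_k=(u_{1k},u_{2k})$ be a nonnegative minimizer of $\hat e(\bb_k)$, and put
\[
\eps_k=\big(\beta_c(b_{1k},b_{2k})-\beta_k\big)^{\frac1{p+2}}.
\]
Then
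\begin{equation}\label{energy}
\lim_{k\to\infty}\eps_k^{-p}\,\hat e(\bb_k)=\frac{p+2}{p}A\lambda^2 .
\end{equation}
Along a subsequence, each $u_{ik}$ has exactly one local maximum point $x_{ik}$, and there is $(x_j,y_0)\in\cZ$ such that, for $i=1,2$,
\[
\frac{x_{ik}-x_j}{\eps_k}\to\frac{y_0}\lambda,\qquad
\eps_ku_{ik}(\eps_kx+x_{ik})\to\lambda U_i(\lambda x)\quad\text{in }H^1\cap L^\infty .
\]
\end{thm}

\begin{thm}\label{thmE}
Assume {\rm(V)}, let $\bb^*\in\Sigma$, and suppose that $D^2H_j(y)$ is invertible for all $(x_j,y)\in\cZ$. Then (\ref{min}) has at most $\#\cZ$ nonnegative minimizers for all $\bb\in\Omega$ close to $\bb^*$. If $h_{ij}=\kappa_{ij}|x|^p$, the hypothesis on $D^2H_j$ holds for every $p>0$, and $\cZ\subset\bar\Lambda\times\{0\}$.
\end{thm}

In the setting of \cite[Theorem 1.5]{GZZ}, Theorem \ref{thmA}(iii) gives
\[
\eps_k^{p+2}=(1+o(1))\Big(a^*-\frac{b_{1k}+b_{2k}}2-\beta\Big),
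\]
and $A=2/a^*$, so we recover that theorem. At a general point of $\Sigma$, the selected well minimizes the weighted sum $\sum_i\kappa_{ij}\int|x|^pU_i^2$, which takes the place of $\kappa_{1j}+\kappa_{2j}$.

The bound in Theorem \ref{thmE} is sharp. Let $V_1=V_2=\prod_{j=1}^l|x-x_j|^p$, where the $x_j$ are the vertices of a regular polygon. As observed in \cite{GZZ}, concentration and symmetry produce at least $l$ nonnegative minimizers. By Theorem \ref{thmE} there are exactly $l$ near every point of $\Sigma$.

We do not determine the blow-up rate when $\min(V_1+V_2)>0$. Nor do we treat limits at the boundary of $\Sigma$, such as $b_1\to a^*$.

The main new step is a comparison of the logarithmic derivatives of two solutions with equal masses, one of which is moved by dilations. It is in the spirit of the sliding method \cite{BN}. The relaxation of the mass constraint in Section 3 also appears in \cite{PZZZ}. For radial nondegeneracy we replace a derivative by its absolute value. This device is used for a quadratic system by Chen and Wang \cite{CW}, who credit it to work of Fan, Li and Zhang on the Choquard equation. The energy estimates follow the scheme of \cite{GS,GZZ}, and the use of Pohozaev-type identities for local uniqueness follows \cite{GLW}.

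In Section 2 we establish the comparison principle and prove Theorem \ref{thmB}. Section 3 contains the proofs of Theorem \ref{thmA} and Corollary \ref{cor}. In Section 4 we prove Theorem \ref{thmC} and the sharp energy estimates, from which Theorems \ref{thmD} and \ref{thmE} are derived in Section 5. Two auxiliary lemmas are proved in the appendix.

\section{Uniqueness of Radial Solutions}

The goal of this section is the comparison principle below, from which Theorem \ref{thmB} follows. Here the $V_i$ are radial, nondecreasing and locally bounded. After adding constants and changing them on null sets, we may assume that they are right-continuous in $r=|x|$ and vanish at $0$. A \emph{decreasing solution} is a distributional solution $\bu\in H^1$ of (\ref{sys}), for some $(\mu_1,\mu_2)$, whose components are positive, radial and nonincreasing. It is $C^1$ by elliptic regularity, and hence bounded.

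\begin{prop}\label{comp}
Let $\bu$ and $\bv$ be decreasing solutions with the same potentials and with interaction strengths $\bb$ and $\tilde\bb$. Suppose that $\bb\le\tilde\bb$ componentwise and $\|u_i\|_2=\|v_i\|_2$ for $i=1,2$.
\begin{enumerate}
\item[\rm(i)] If $V_1=V_2=0$, then $\bb=\tilde\bb$ and $\bu=\bv^\tau$ for some $\tau>0$.
\item[\rm(ii)] If (\ref{trap}) holds, then $v_1/u_1$ and $v_2/u_2$ are nonincreasing. If moreover $\bb=\tilde\bb$, then $\bu=\bv$.
\end{enumerate}
\end{prop}

The proof needs three lemmas. To a decreasing solution we associate
\[
q_i=V_i-\mu_i-W_i(\bu),\qquad \sigma_i=-u_i'/u_i .
\]
Thus $\Delta u_i=q_iu_i$, and $q_i$ is nondecreasing in $r$.

\begin{lem}\label{ode}
We have $q_i(0)<0<q_i(\infty)\le\infty$, $q_iu_i\in L^1(\R^2)$ and $\sigma_i>0$ on $(0,\infty)$. Moreover,
\[
\lim_{r\to0}\frac{\sigma_i(r)}r=-\frac{q_i(0)}2,\qquad \lim_{r\to\infty}\sigma_i(r)=\sqrt{q_i(\infty)}.
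\]
\end{lem}

\noindent\textbf{Proof.} We drop the index and use
\begin{equation}\label{flux}
2\pi ru'(r)=\int_{B_r}qu .
\end{equation}
If $q(0)\ge0$, then $u$ is nondecreasing, which is impossible. If $q(\infty)\le0$, then $ru'\le-c<0$ for large $r$, and $u$ becomes negative. Hence $q(0)<0<q(\infty)$. Since $qu>0$ for large $r$ and the left side of (\ref{flux}) is nonpositive, $qu\in L^1$. If $u'(r_0)=0$ for some $r_0>0$, then (\ref{flux}) gives $q(r_0)>0$ and so $u'>0$ beyond $r_0$, a contradiction. The limit at $0$ also follows from (\ref{flux}).

For the limit at infinity we use $\sigma'=\sigma^2-\sigma/r-q$, which holds a.e. Let $0<s<\sqrt{q(\infty)}$. For large $r$ we have $\sigma'\le-c<0$ wherever $\sigma<s$. As $\sigma$ stays positive, $\sigma\ge s$ for all large $r$. Now let $s>\sqrt{q(\infty)}$. For large $r$ we have $\sigma'\ge c\sigma^2$ wherever $\sigma>s$. As $\sigma$ stays finite, $\sigma\le s$ for all large $r$. \qed

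\medskip
Let $\mathcal K$ be the set of bounded, integrable, radial functions $D$ on $\R^2$ such that $\int D\ge0$ and the positive part $D^+$ is nonincreasing in $r\ge0$.

\begin{lem}\label{cross}
Let $\omega\in L^1(\R^2)$ be positive, continuous, radial and strictly decreasing, and write $\langle D\rangle=\int\omega D/\int\omega$. If $D\in\mathcal K$ is not zero a.e., then
\[
0<\langle D\rangle<D(0)\qquad\text{and}\qquad\int_{B_r}\omega\,\big(D-\langle D\rangle\big)>0\quad\text{for all }0<r<\infty .
\]
\end{lem}

\noindent\textbf{Proof.} The set $\{D>0\}$ is a ball of radius $r_0\in(0,\infty]$. With $\omega(\infty)=0$, we have
\[
\int\omega D\ge\int\big(\omega-\omega(r_0)\big)D>0.
\]
So $\langle D\rangle>0$, and $D-\langle D\rangle$ has everywhere the same sign as $D^+-\langle D\rangle$. The latter function is nonincreasing, and it is negative for large $r$ because $D^+\in L^1$. Since $\int\omega(D-\langle D\rangle)=0$, it is positive near $0$. Hence $\int_{B_r}\omega(D-\langle D\rangle)$ first increases strictly, is then possibly constant, and finally decreases strictly to $0$. \qed

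\medskip
Let $\bu,\bv$ be as in Proposition \ref{comp}. For $\tau>0$, the pair $\tilde\bu=\bv^\tau$ is a decreasing solution with the same masses, with strengths $\tilde\bb$, and with potentials $\tilde V_i(r)=\tau^2V_i(\tau r)$. We mark its associated quantities by a tilde and set
\[
\rho_i(\tau,r)=\frac{\tilde\sigma_i(r)}{\sigma_i(r)}=\frac{\tau\sigma_i^{\bv}(\tau r)}{\sigma_i^{\bu}(r)} .
\]
By Lemma \ref{ode}, $\rho_i$ extends to a positive continuous function on $(0,\infty)\times[0,\infty)$. In case (i) it extends to $(0,\infty)\times[0,\infty]$. The equations give
\begin{equation}\label{wr}
2\pi r\,u_i\tilde u_i(\tilde\sigma_i-\sigma_i)=\int_{B_r}u_i\tilde u_i(q_i-\tilde q_i)=\int_{\R^2\setminus B_r}u_i\tilde u_i(\tilde q_i-q_i).
\end{equation}
To justify the second equality, note that the integrand is in $L^1$ by Lemma \ref{ode}, so the left side has a limit as $r\to\infty$. The left side equals $2\pi r(\tilde u_iu_i'-u_i\tilde u_i')\in L^1(0,\infty)$, so this limit is zero.

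\begin{lem}\label{strict}
Suppose that $\rho_i(\tau,\cdot)\ge1$ for $i=1,2$. Suppose also that $\bv^\tau\ne\bu$ in case {\rm(i)}, and that $\tau>1$ in case {\rm(ii)}. Then $\rho_i(\tau,r)>1$ for $i=1,2$ and $0\le r<\infty$. In case {\rm(i)} this also holds for $r=\infty$.
\end{lem}

\noindent\textbf{Proof.} Both quotients $\tilde u_j/u_j$ are nonincreasing. Since the masses agree and $\tilde\bb\ge\bb$, it follows that
\[
D_{ij}:=\tilde\beta_{ij}\tilde u_j^2-\beta_{ij}u_j^2=u_j^2\big(\tilde\beta_{ij}(\tilde u_j/u_j)^2-\beta_{ij}\big)\in\mathcal K .
\]
Fix $i$ and take $\omega=u_i\tilde u_i$. By (\ref{wr}), $\langle q_i-\tilde q_i\rangle=0$. With $P=V_i-\tilde V_i$ this gives
\begin{equation}\label{qq}
q_i-\tilde q_i=\sum_j\big(D_{ij}-\langle D_{ij}\rangle\big)+P-\langle P\rangle,\qquad
\mu_i-\tilde\mu_i=\sum_j\langle D_{ij}\rangle+\langle P\rangle .
\end{equation}

In case (i) we have $P=0$. For some $j$ the quotient $\tilde u_j/u_j$ is not constant, so $D_{ij}\not\equiv0$. Lemma \ref{cross}, (\ref{wr}) and (\ref{qq}) now give
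\[
\tilde\sigma_i>\sigma_i\ \text{ on }(0,\infty),\qquad \tilde q_i(0)<q_i(0),\qquad \tilde\mu_i<\mu_i .
\]
By Lemma \ref{ode}, the last two inequalities say that $\rho_i>1$ at $r=0$ and at $r=\infty$.

In case (ii), write $V_i(x)=\int_0^\infty\mathbf 1_{\{|x|\ge a\}}\,d\nu_i(a)$, where $\nu_i$ is a nonzero positive measure on $(0,\infty)$. We have
\[
\mathbf 1_{\{|x|\ge a\}}-\tau^2\mathbf 1_{\{\tau|x|\ge a\}}=1-\tau^2+D_a,\qquad D_a:=\tau^2\mathbf 1_{B_{a/\tau}}-\mathbf 1_{B_a}.
\]
In two dimensions $\int D_a=0$. As $\tau>1$, $D_a$ is a nonzero element of $\mathcal K$. Since $\omega V_i$ and $\omega\tilde V_i$ are integrable, Fubini's theorem gives
\[
P-\langle P\rangle=\int_0^\infty\big(D_a-\langle D_a\rangle\big)\,d\nu_i(a).
\]
We apply Lemma \ref{cross} to every $D_a$ and to the nonzero $D_{ij}$. As before, we obtain $\tilde\sigma_i>\sigma_i$ on $(0,\infty)$ and $\tilde q_i(0)<q_i(0)$. \qed

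\medskip
\noindent\textbf{Proof of Proposition \ref{comp}.} (i) By Lemma \ref{ode}, $\sigma_i^\bu$ and $\sigma_i^\bv$ lie between two positive multiples of $\min\{r,1\}$. Hence the continuous function
\[
M(\tau)=\min_{i=1,2}\ \min_{0\le r\le\infty}\rho_i(\tau,r)
\]
tends to $0$ as $\tau\to0$ and to $\infty$ as $\tau\to\infty$. Choose $\tau$ with $M(\tau)=1$. Lemma \ref{strict} forces $\bv^\tau=\bu$. Subtracting the equations, we see that $\sum_j(\tilde\beta_{ij}-\beta_{ij})u_j^2$ is constant, hence zero. Thus $\tilde\bb=\bb$.

(ii) Fix $\tau_1>1$. There is $C$, independent of $\tau\ge\tau_1$, such that
\[
\tilde q_i(r)-q_i(r)\ge\tau^2\big(V_i(r)-C\big)-\big(V_i(r)+C\big).
\]
So there is $R$ such that $\tilde q_i>q_i$ on $[R,\infty)$ for all $\tau\ge\tau_1$. By (\ref{wr}), $\rho_i(\tau,r)>1$ for these $r$ and $\tau$. The function
\[
M(\tau)=\min_{i=1,2}\ \min_{0\le r\le R}\rho_i(\tau,r)
\]
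is continuous on $[\tau_1,\infty)$. It tends to infinity, because $\sigma_i^\bv\ge c\min\{r,1\}$. By Lemma \ref{strict} it never equals $1$. Hence $M(\tau_1)>1$.

Letting $\tau_1\searrow1$, we get $\sigma_i^\bv\ge\sigma_i^\bu$, so $v_i/u_i$ is nonincreasing. If $\bb=\tilde\bb$, we may exchange $\bu$ and $\bv$. Then $v_i/u_i$ is constant, and it equals $1$ because the masses agree. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmB}.} Let $\bb\in\Omega$, $\bb'=(b_1,b_2,\beta_c)$ and $t=\beta/\beta_c<1$. By (\ref{bc}) and (\ref{GN}), $J_{\bb'}\ge0$ on $\cS$ and
\begin{equation}\label{coer}
J_\bb=tJ_{\bb'}+(1-t)J_{(b_1,b_2,0)}\ge cT\quad\text{on }\cS
\end{equation}
for some $c>0$. So $\cO(\bb)>1$, and a nonnegative minimizer exists by \cite[Proposition 2.1]{GZZ}.

Let $\bu$ be any nonnegative minimizer and $\bu^*$ its componentwise symmetric decreasing rearrangement. Then, for all $a>0$,
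\[
\|\nabla u_i^*\|_2\le\|\nabla u_i\|_2,\qquad \int_{|x|\ge a}(u_i^*)^2\le\int_{|x|\ge a}u_i^2,\qquad N_\bb(\bu^*)\ge N_\bb(\bu).
\]
Hence $\bu^*$ is a minimizer and all these are equalities, the second one for $\nu_i$-a.e.\ $a$. In particular $\bu^*$ is a decreasing solution, and $\nabla u_i^*\ne0$ off the origin by Lemma \ref{ode}.

The theorem of Brothers and Ziemer \cite{BZ} states that if the critical set of $u_i^*$ is null and the Dirichlet integrals agree, then $u_i$ is a translate of $u_i^*$. Since $u_i^*$ is strictly decreasing, the second equality for a single $a>0$ shows that the translation is zero. Thus every nonnegative minimizer is a decreasing solution, and Proposition \ref{comp}(ii) applies. \qed

\section{Uniqueness and Nondegeneracy for the Limit System}

In this section we prove Theorem \ref{thmA} and Corollary \ref{cor}. For the corollary we need arbitrary masses $m=(m_1,m_2)\in(0,\infty)^2$, so we put
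\[
\cS_m=\{\bu\in H^1:\|u_i\|_2^2=m_i,\ i=1,2\},\qquad \cO_m(\bb)=\inf_{\cS_m}T/N_\bb\in(0,\infty).
\]

\begin{lem}\label{cpt}
Suppose that $\cO_m(\bb)=1$.
\begin{enumerate}
\item[\rm(i)] If $\|u_i\|_2^2\le m_i$ for $i=1,2$, then $J_\bb(\bu)\ge0$. Equality implies $\bu=0$ or $\bu\in\cS_m$.
\item[\rm(ii)] Let $\bu_k\in\cS_m$ be nonnegative, with $T(\bu_k)=2$ and $J_\bb(\bu_k)\to0$. After translations, a subsequence converges in $H^1$ to a positive solution $\bu\in\cS_m$ of (\ref{free}) with $J_\bb(\bu)=0$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} (i) For $\varphi_i\in C_0^\infty(\R^2)$, let $\hat u_i=(u_i^2+\varphi_i^2)^{1/2}$. Since $|\nabla\hat u_i|^2\le|\nabla u_i|^2+|\nabla\varphi_i|^2$,
\begin{equation}\label{add}
J_\bb(\hat\bu)\le J_\bb(\bu)+\sum_i\int\big(|\nabla\varphi_i|^2-W_i(\bu)\varphi_i^2\big).
\end{equation}
We can choose $\varphi_i$ with $\|\varphi_i\|_2^2=m_i-\|u_i\|_2^2$ and with $\|\nabla\varphi_i\|_2$ arbitrarily small. Hence $J_\bb(\bu)\ge0$.

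Suppose that $J_\bb(\bu)=0$ and $\|u_i\|_2^2<m_i$ for some $i$. In (\ref{add}), perturb only the $i$-th component, by a small multiple of $\varphi$. This gives $\int W_i(\bu)\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C_0^\infty(\R^2)$. In the plane, $\varphi$ can equal $1$ on any given ball and have arbitrarily small Dirichlet integral. So $W_i(\bu)=0$, that is, $\bu=0$.

(ii) Since $N_\bb(\bu_k)\to2$, the sequence does not tend to $0$ in $L^4$. By Lions' lemma \cite[Lemma I.1]{L}, a translated subsequence converges weakly and a.e.\ to some $\bu\ne0$. The Brezis-Lieb lemma \cite{BL}, applied to $u_{ik}$ and to $u_{1k}\pm u_{2k}$, gives
\[
J_\bb(\bu_k)=J_\bb(\bu)+J_\bb(\bu_k-\bu)+o(1).
\]
Also $\|u_{ik}-u_i\|_2^2\le m_i+o(1)$, so $\liminf J_\bb(\bu_k-\bu)\ge0$ by (i). Using (i) again, we get $J_\bb(\bu)=0$ and $\bu\in\cS_m$. The convergence is therefore strong in $L^2$ and $L^4$. Then $T(\bu)=N_\bb(\bu)=2$, so it is strong in $H^1$. Finally, $\bu$ is a nonnegative minimizer of $J_\bb$ on $\cS_m$, hence a positive solution of (\ref{free}). \qed

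\begin{lem}\label{class}
System (\ref{free}) has a positive solution in $\cS_m$ if and only if $\cO_m(\bb)=1$. This solution is unique up to translations and dilations, and $J_\bb$ vanishes on it.
\end{lem}

\noindent\textbf{Proof.} Let $\theta=\cO_m(\bb)$, so that $\cO_m(\theta\bb)=1$. Apply Lemma \ref{cpt}(ii) to a nonnegative minimizing sequence, dilated so that $T=2$. We obtain a positive solution $\bv\in\cS_m$ with strengths $\theta\bb$ and $J_{\theta\bb}(\bv)=0$. This proves existence when $\theta=1$.

Now let $\bu\in\cS_m$ be any positive solution with strengths $\bb$. It is smooth and lies in $H^2$, so it vanishes at infinity. We have $\mu_i<0$, because positive superharmonic functions on $\R^2$ are constant. The system is cooperative and fully coupled. Under these conditions, the theorem of Busca and Sirakov \cite[Theorem 2]{BS} states that both components are radial and decreasing about a common point. The same holds for $\bv$. Since $\bb$ and $\theta\bb$ are ordered, Proposition \ref{comp}(i) shows that $\theta=1$ and that $\bu$ is a translate of a dilate of $\bv$. \qed

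\medskip
\noindent\textbf{Proof of Theorem \ref{thmA}.} We proceed in four steps.

\medskip
\noindent{\em Step 1: Existence and uniqueness.} By Lemma \ref{class}, the first assertion and (i) follow once we know that $\Sigma=\{\cO=1\}$. We check this directly; compare \cite{PZZZ}.

By (\ref{GN}), $\beta_c\ge\sqrt{(a^*-b_1)(a^*-b_2)}>0$. As an infimum of affine functions, $\beta_c$ is concave and hence continuous. For $\bb\in\Sigma$ we have $J_\bb\ge0$ on $\cS$, and $J_\bb/N_\bb\to0$ along a minimizing sequence of (\ref{bc}). So $\cO(\bb)=1$.

Conversely, let $\cO(\bb)=1$. If $b_1\ge a^*$, the pair $(Q/\sqrt{b_1},0)$ contradicts Lemma \ref{cpt}(i). Thus $b_1<a^*$, and likewise $b_2<a^*$. Now (\ref{bc}) gives $\beta\le\beta_c$, and (\ref{coer}) excludes $\beta<\beta_c$.

\medskip
\noindent{\em Step 2: Nonradial directions.} By Lemma \ref{decay} and elliptic estimates, $\bU$ and its derivatives decay exponentially. Let
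\[
Y=\Big\{\phi\in H^1:\int U_1\phi_1=\int U_2\phi_2=0\Big\},\qquad \cQ(\phi)=(L\phi,\phi).
\]
Since $\bU$ minimizes $J_\bb$ on $\cS$, we have $\cQ\ge0$ on $Y$. Hence $Y_0=\{\phi\in Y:\cQ(\phi)=0\}$ is the linear space described in (ii). Differentiating (\ref{free}) along its symmetries gives
\begin{equation}\label{Ldot}
L\partial_1\bU=L\partial_2\bU=0,\qquad L\dot\bU=2(\mu_1U_1,\mu_2U_2).
\end{equation}
These three pairs lie in $Y$, and so in $Y_0$.

Expand $\phi\in Y_0$ in a Fourier series in the polar angle $\vartheta$. The modes lie in $Y$ and are $\cQ$-orthogonal, so each lies in $Y_0$. Let $g(r)\cos n\vartheta\in Y_0$ with $g=(g_1,g_2)$; sines are treated in the same way. If $n\ge2$, then
\[
0=\cQ(g\cos n\vartheta)=\cQ(g\cos\vartheta)+\pi(n^2-1)\int_0^\infty\frac{g_1^2+g_2^2}r\,dr ,
\]
so $g=0$. If $n=1$, replacing each $g_i$ by $|g_i|$ does not increase $\cQ$. Hence $\psi=(|g_1|,|g_2|)\cos\vartheta\in Y_0$, and $L\psi=0$ since $L\psi$ has no radial part. Suppose that $g_1(1)=0$. The strong maximum principle in the half-plane $\cos\vartheta>0$ gives $g_1\equiv0$, and the first equation then gives $g_2\equiv0$. So this mode is one-dimensional, and it is spanned by $\partial_1\bU$.

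\medskip
\noindent{\em Step 3: Radial directions.} Write a radial $\phi\in Y$ as $\bU f=(U_1f_1,U_2f_2)$. By Lemma \ref{ode}, $\nabla U_i/U_i$ is bounded. Hence $\phi_i\in H^1$ if and only if $U_if_i$ and $U_if_i'$ lie in $L^2(\R^2)$, and integration by parts gives
\begin{equation}\label{QK}
\cQ(\bU f)=\sum_i\int U_i^2|f_i'|^2-2K(f,f),\qquad K(f,g):=\sum_{i,j}\beta_{ij}\int U_i^2U_j^2f_ig_j .
\end{equation}
Let $\mathcal C$ be the cone of radial pairs $f$ with $\bU f\in Y$ and both $f_i$ nonincreasing. We claim that
\begin{equation}\label{pos}
K(f,g)>0\qquad\text{for all }f,g\in\mathcal C\setminus\{0\}.
\end{equation}
Recall Chebyshev's inequality: two nonincreasing functions of $r$ have nonnegative covariance under any probability measure. The covariance is positive if one function is strictly decreasing and the other is not a.e.\ constant. For the measure $U_i^2dx$, under which $f_i$ has mean zero, this gives
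\begin{equation}\label{cheb}
\int U_i^2U_j^2f_i>0\qquad\text{if }f_i\not\equiv0 .
\end{equation}
Similarly, $\int U_i^2U_j^2g_j>0$ if $g_j\not\equiv0$. For the normalized measure $U_i^2U_j^2dx$ it gives
\[
\int U_i^2U_j^2f_ig_j\ge\frac{\int U_i^2U_j^2f_i\,\int U_i^2U_j^2g_j}{\int U_i^2U_j^2}.
\]
This proves (\ref{pos}).

Now let $\bU f\in Y_0$ be radial, and put $\hat f_i(r)=c_i-\int_1^r|f_i'|\,ds$. We check that $U_i\hat f_i\in L^2$. Near $0$ we have $\hat f_i=O(|\log r|^{1/2})$. By Lemma \ref{ode}, $\zeta=rU_i^2$ satisfies $\zeta'\le-c\zeta$ on some interval $[R,\infty)$. For $F(r)=\int_R^r|f_i'|\,ds$ and $S>R$ we get
\[
c\int_R^SF^2\zeta\,dr\le-\int_R^SF^2\zeta'\,dr\le2\int_R^SFF'\zeta\,dr.
\]
Hence $\int_R^\infty F^2\zeta\,dr\le4c^{-2}\int_R^\infty|f_i'|^2\zeta\,dr<\infty$.

Choose the constants $c_i$ so that $\bU\hat f\in Y$. Then $\hat f\pm f\in\mathcal C$, and (\ref{QK}) gives
\[
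0\le\cQ(\bU\hat f)-\cQ(\bU f)=-2K(\hat f+f,\hat f-f).
\]
By (\ref{pos}), $f=\hat f$ or $f=-\hat f$, so $f\in\mathcal C\cup(-\mathcal C)$. By (\ref{cheb}), the linear functional $\bU f\mapsto\sum_i\int U_i^4f_i$ is therefore injective on the radial part of $Y_0$. This part is thus spanned by $\dot\bU$, and (ii) follows.

\medskip
\noindent{\em Step 4: Dependence on the parameters.} Let $\bb_k\to\bb$ within $\Sigma$. Then $J_\bb(\bU_{\bb_k})\to0$. By Lemma \ref{cpt}(ii) and part (i), $\bU_{\bb_k}(\cdot+y_k)\to\bU_\bb$ in $H^1$ along a subsequence. The components of $\bU_{\bb_k}$ are at most $(\pi|x|^2)^{-1/2}$, so $y_k$ is bounded. Radial symmetry then gives $y_k\to0$. Using the equations, we conclude that
\begin{equation}\label{cont}
\bU_\bb\in H^2\text{ and its multipliers depend continuously on }\bb\in\Sigma .
\end{equation}

Consider the analytic map
\[
\Phi(\bu,\mu,\beta;b_1,b_2)=\Big(\big(-\Delta u_i-\mu_iu_i-W_i(\bu)u_i\big)_i,\ \big(\|u_i\|_2^2-1\big)_i,\ T(\bu)-2\Big)
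\]
from $(H^2_{\rm rad})^2\times\R^3\times\R^2$ to $(L^2_{\rm rad})^2\times\R^3$. At $\bU$, its derivative in $(\bu,\mu,\beta)$ is a compact perturbation of an isomorphism, because $\mu_i<0$. An element $(\phi,\alpha,s)$ of its kernel satisfies
\[
L\phi=(\alpha_1U_1,\alpha_2U_2)+s(U_2^2U_1,U_1^2U_2),\qquad\phi\in Y,\qquad\sum_i\int\nabla U_i\cdot\nabla\phi_i=0 .
\]
Pairing with $\dot\bU$ and using (\ref{Ldot}), we get $s\int U_1^2U_2^2=0$. So $s=0$, and $\phi=c\dot\bU$ by (ii). The last condition reads $cT(\bU)=0$. Thus $\phi=0$ and $\alpha=0$, and the derivative is invertible.

By (\ref{cont}), the branch given by the analytic implicit function theorem is the branch of the $\bU_\bb$ with $\bb\in\Sigma$. Hence $\beta_c$ is analytic. Finally, the quotient in (\ref{bc}) evaluated at $\bU$ is an affine function of $(b_1,b_2)$ that touches $\beta_c$ from above. This gives the formula in (iii). \qed

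\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.} Let $\bu\in\cS_m$ and $\bv\in\cS_{\tilde m}$ be positive solutions with the same $(\mu_1,\mu_2)$, and let $s_i=\tilde m_i/m_i-1$. By Lemma \ref{class}, $J_\bb(\bu)=0$ and $J_\bb\ge0$ on $\cS_{\tilde m}$. Testing (\ref{free}) with $u_i$, we obtain
\[
0\le J_\bb\big(\sqrt{1+s_1}\,u_1,\sqrt{1+s_2}\,u_2\big)=\sum_i\mu_i(\tilde m_i-m_i)-\frac12\int\sum_{i,j}\beta_{ij}(s_iu_i^2)(s_ju_j^2).
\]
The matrix $(\beta_{ij})$ is positive definite. So $m\ne\tilde m$ would imply $\sum_i\mu_i(\tilde m_i-m_i)>0$, and exchanging $\bu$ and $\bv$ would give the opposite inequality. Hence $m=\tilde m$. By Lemma \ref{class}, $\bv$ is a translate of some $\bu^\tau$, and $\tau=1$ because the frequencies agree. \qed

\section{Sharp Energy Estimates}

We first identify the blow-up profile for general traps. We then determine its scale and position under assumption (V).

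\medskip
\noindent\textbf{Proof of Theorem \ref{thmC}.} We have
\begin{equation}\label{usc}
\limsup_{k\to\infty}E_{\bb_k}(\bu_k)\le\hat e(\bb^*)\le\min(V_1+V_2).
\end{equation}
The first inequality follows by using fixed trial functions. For the second, centre $\bU_{\bb^*}^\tau$ at a minimum point of $V_1+V_2$, multiply by a fixed cutoff, normalize, and let $\tau\to\infty$. The error in $J_{\bb^*}$ is exponentially small. Since $J_{\bb_k}\ge0$ on $\cS$, both $J_{\bb_k}(\bu_k)$ and $\sum_i\int V_iu_{ik}^2$ are bounded.

Suppose that $T(\bu_k)$ is bounded. The embedding of $\mathcal X$ in $L^2\cap L^4$ is compact \cite[Lemma 2.1]{GZZ}. By (\ref{usc}), a weak limit of $\bu_k$ is a minimizer of $\hat e(\bb^*)$ and the norms converge. This is (i).

Otherwise $\ell_k\to0$ along a subsequence. The pairs $\ell_k\bu_k(\ell_k\,\cdot)$ have $T=2$ and $J_{\bb_k}=O(\ell_k^2)$, so $J_{\bb^*}$ tends to $0$ on them. By Lemma \ref{cpt}(ii) and Theorem \ref{thmA}(i), there are points $z_k$ such that, along a subsequence,
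\begin{equation}\label{vk}
\bv_k:=\ell_k\bu_k(z_k+\ell_k\,\cdot)\to\bU_{\bb^*}\quad\text{in }H^1\text{ and a.e.}
\end{equation}
We apply Fatou's lemma to $\sum_i\int V_i(z_k+\ell_kx)v_{ik}^2\le E_{\bb_k}(\bu_k)$. It shows that $z_k$ is bounded and that any limit point $x_0$ satisfies $(V_1+V_2)(x_0)\le\hat e(\bb^*)$. Together with (\ref{usc}) this gives (ii).

If $\min(V_1+V_2)=0$, a nonnegative minimizer of $\hat e(\bb^*)$ would be positive and satisfy $\int V_iu_i^2=0$. So (i) is impossible, in agreement with \cite[Theorem 1.2]{PZZZ}. \qed

\begin{prop}\label{sharp}
Under the assumptions of Theorem \ref{thmD}, (\ref{energy}) holds. Moreover, let $\delta_k=\eps_k/\lambda$. Along a subsequence there is $(x_j,y_0)\in\cZ$ such that
\begin{equation}\label{wk}
\bw_k:=\delta_k\bu_k(x_j+\delta_k\,\cdot)\to\bU(\cdot-y_0)\quad\text{in }H^1 .
\end{equation}
\end{prop}

\noindent\textbf{Proof.} Let $\bb_k'=(b_{1k},b_{2k},\beta_c(b_{1k},b_{2k}))\in\Sigma$. Then $\bb_k'\to\bb^*$ and
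\begin{equation}\label{split}
E_{\bb_k}(\bu)=J_{\bb_k'}(\bu)+\eps_k^{p+2}\int u_1^2u_2^2+\sum_i\int V_iu_i^2 .
\end{equation}
By (V), there are $C,s>0$ such that
\begin{equation}\label{dom}
0\le t^{-p}V_i(x_j+tx)\le C(1+|x|)^s\qquad\text{for }x_j\in\bar\Lambda,\ 0<t\le1 .
\end{equation}
Take $(x_j,y)\in\cZ$ and use $\delta_k^{-1}\bU_{\bb_k'}\big((x-x_j)/\delta_k-y\big)$ as a trial function. The first term of (\ref{split}) vanishes on it. By (\ref{cont}), (\ref{dom}) and the uniform decay in Lemma \ref{decay},
\begin{equation}\label{up}
\limsup_{k\to\infty}\frac{\hat e(\bb_k)}{\eps_k^p}\le A\lambda^2+\gamma\lambda^{-p}=\min_{t>0}\big(At^2+\gamma t^{-p}\big)=\frac{p+2}pA\lambda^2 .
\end{equation}
The minimum is attained only at $t=\lambda$.

For the lower bound, Theorem \ref{thmC} gives (\ref{vk}) with $z_k\to x_j$ for some $x_j\in\Lambda$. Put $y_k=(z_k-x_j)/\ell_k$ and $t_k=\eps_k/\ell_k$. Since $J_{\bb_k'}\ge0$ on $\cS$, (\ref{split}) yields
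\begin{equation}\label{low}
\frac{\hat e(\bb_k)}{\eps_k^p}\ge\big(A+o(1)\big)t_k^2+\Gamma_kt_k^{-p},\qquad
\Gamma_k:=\sum_i\int\frac{V_i(x_j+\ell_k(x+y_k))}{\ell_k^p}\,v_{ik}^2 .
\end{equation}
By (\ref{up}), $t_k$ is bounded, and hence so is $\Gamma_k$.

We may assume that $y_k\to y_0$ or $|y_k|\to\infty$. Note that $\ell_k(x+y_k)\to0$, and that $(V_1+V_2)(x_j+z)\ge c|z|^p$ for small $z$. If $|y_k|\to\infty$ or $x_j\notin\bar\Lambda$, then
\[
\ell_k^{-p}(V_1+V_2)\big(x_j+\ell_k(x+y_k)\big)\min_iv_{ik}^2(x)\to\infty\quad\text{for a.e. }x,
\]
and Fatou's lemma contradicts the boundedness of $\Gamma_k$. So $x_j\in\bar\Lambda$, $y_k\to y_0$, and $\liminf\Gamma_k\ge H_j(y_0)\ge\gamma$.

Comparing (\ref{low}) with (\ref{up}), we obtain $H_j(y_0)=\gamma$ and $t_k\to\lambda$. Hence $\delta_k/\ell_k\to1$, and (\ref{vk}) gives (\ref{wk}). We also obtain (\ref{energy}) along a subsequence of any given subsequence, and thus along the whole sequence. \qed

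\section{Proof of Theorems \ref{thmD} and \ref{thmE}}

It remains to study the rescaled minimizers $\bw_k$ of (\ref{wk}). Let $Z=\bU(\cdot-y_0)$ and $g_{ik}(x)=\delta_k^{-p}V_i(x_j+\delta_kx)$. Then $\bw_k$ minimizes
\[
F_k(\bw)=J_{\bb_k}(\bw)+\delta_k^{p+2}\sum_i\int g_{ik}w_i^2
\]
on $\cS$, with $F_k(\bw_k)=\delta_k^2\hat e(\bb_k)$. It solves
\begin{equation}\label{EL}
-\Delta w_{ik}+\delta_k^{p+2}g_{ik}w_{ik}=\mu_{ik}w_{ik}+W_{ik}w_{ik},
\end{equation}
where $W_{ik}=W_i(\bw_k)$ is formed with the strengths $\bb_k$. The potential term of $F_k(\bw_k)$ is at most $\delta_k^2\hat e(\bb_k)\to0$. Testing (\ref{EL}) with $w_{ik}$, we therefore find that $\mu_{ik}$ tends to the multiplier $\mu_i<0$ of $\bU$. By (\ref{dom}), Lemma \ref{decay} and Schauder estimates,
\begin{equation}\label{exp}
w_{ik}+|\nabla w_{ik}|\le Ce^{-c|x|},\qquad w_{ik}\to Z_i\quad\text{in }H^1\cap L^\infty\cap C^2_{\rm loc}.
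\end{equation}

\noindent\textbf{Proof of Theorem \ref{thmD}.} At a local maximum point of $w_{ik}$, (\ref{EL}) gives $W_{ik}\ge-\mu_{ik}\ge c>0$. By (\ref{exp}), such points stay in a fixed ball. They therefore converge to $y_0$, the only critical point of $Z_i$.

By Lemma \ref{ode}, $D^2Z_i(y_0)$ is negative definite. So for large $k$ the function $w_{ik}$ is strictly concave in a fixed ball about $y_0$, and it has exactly one local maximum point $y_{ik}$. With $x_{ik}=x_j+\delta_ky_{ik}$, the theorem follows from (\ref{exp}) and Proposition \ref{sharp}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmE}.} The last assertion follows from Lemma \ref{radH}. The set $\cZ$ is compact and discrete, hence finite. Suppose that there are more than $\#\cZ$ nonnegative minimizers along a sequence $\bb_k\to\bb^*$. By Proposition \ref{sharp}, along a subsequence two of them correspond to the same $(x_j,y_0)\in\cZ$. Their rescalings $\bw_k\ne\tilde\bw_k$ both satisfy (\ref{EL}) and (\ref{exp}). Set
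\[
d_k=\|\tilde\bw_k-\bw_k\|_{H^1},\qquad \xi_{ik}=\frac{\tilde w_{ik}-w_{ik}}{d_k},\qquad \eta_{ik}=(\tilde w_{ik}+w_{ik})\xi_{ik}.
\]
We may assume that $\xi_{ik}\rightharpoonup\xi_i$ in $H^1$, and we put $\eta_i=2Z_i\xi_i$.

\medskip
\noindent{\em Step 1: The linearized system.} With $\alpha_{ik}=(\tilde\mu_{ik}-\mu_{ik})/d_k$, subtracting the equations gives
\begin{equation}\label{diff}
\big(-\Delta+\delta_k^{p+2}g_{ik}-\tilde\mu_{ik}-\tilde W_{ik}\big)\xi_{ik}=\Big(\alpha_{ik}+\frac{\tilde W_{ik}-W_{ik}}{d_k}\Big)w_{ik}.
\end{equation}
The fraction is a combination of $\eta_{1k}$ and $\eta_{2k}$ with convergent coefficients. The left side is orthogonal to $\tilde w_{ik}$, and $\int w_{ik}\tilde w_{ik}\to1$. Hence $\alpha_{ik}$ is bounded. The mass constraints give $\int\eta_{ik}=0$. Passing to the limit, we see that $\xi(\cdot+y_0)$ satisfies the hypotheses of Theorem \ref{thmA}(ii). So there are $c_0\in\R$ and $\mathbf c\in\R^2$ with
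\begin{equation}\label{eta}
\eta_i=c_0\big(2Z_i^2+x\cdot\nabla(Z_i^2)\big)+\mathbf c\cdot\nabla(Z_i^2),\qquad i=1,2.
\end{equation}

\noindent{\em Step 2: The coefficients vanish.} By (\ref{dom}) and (\ref{exp}), we may differentiate $F_k$ along translations and dilations of $\bw_k$. Minimality gives
\[
\sum_i\int g_{ik}\nabla(w_{ik}^2)=0,\qquad
2F_k(\bw_k)+\delta_k^{p+2}\sum_i\int g_{ik}\,x\cdot\nabla(w_{ik}^2)=0 .
\]
The same identities hold for $\tilde\bw_k$, and $F_k(\tilde\bw_k)=F_k(\bw_k)$. Subtracting, we get
\[
\sum_i\int g_{ik}\nabla\eta_{ik}=0,\qquad\sum_i\int g_{ik}\,x\cdot\nabla\eta_{ik}=0.
\]
In these integrals the coefficients of $\xi_{ik}$ and $\nabla\xi_{ik}$ converge strongly in $L^2$, by (\ref{dom}) and (\ref{exp}). Therefore
\begin{equation}\label{poh}
\sum_i\int h_{ij}\nabla\eta_i=0,\qquad\sum_i\int h_{ij}\,x\cdot\nabla\eta_i=0 .
\end{equation}
Since $h_{ij}$ is homogeneous of degree $p$, we have $\int h_{ij}\,x\cdot\nabla\psi=-(p+2)\int h_{ij}\psi$ for every Schwartz function $\psi$. The second identity in (\ref{poh}) and (\ref{eta}) thus give
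\[
0=\sum_i\int h_{ij}\eta_i=-pc_0H_j(y_0)-\mathbf c\cdot\nabla H_j(y_0)=-p\gamma c_0 .
\]
So $c_0=0$. The first identity now reads $D^2H_j(y_0)\mathbf c=0$. Hence $\mathbf c=0$ and $\xi=0$.

\medskip
\noindent{\em Step 3: Conclusion.} We now have $\xi_{ik}\to0$ in $L^2_{\rm loc}$. Testing (\ref{diff}) with $\xi_{ik}$, and using $g_{ik}\ge0$ and (\ref{exp}), we obtain
\[
\int\big(|\nabla\xi_{ik}|^2-\tilde\mu_{ik}\xi_{ik}^2\big)\le C\int e^{-c|x|}\big(|\xi_{ik}|+\xi_{1k}^2+\xi_{2k}^2\big)\to0 .
\]
As $\tilde\mu_{ik}\to\mu_i<0$, this contradicts $\|(\xi_{1k},\xi_{2k})\|_{H^1}=1$. \qed

\appendix
\section{Appendix: Two Auxiliary Lemmas}

We prove here the decay estimate and the property of $H_j$ that were used above.

\begin{lem}\label{decay}
Let $\bw_k$ be nonnegative solutions of (\ref{sys}) with convergent strengths $\bb_k$, multipliers $\mu_{ik}\to\mu_i<0$, and potentials $0\le P_{ik}\le C(1+|x|)^s$. If $\bw_k$ converges in $H^1$, then $w_{ik}+|\nabla w_{ik}|\le Ce^{-c|x|}$ for large $k$, with $C,c>0$ independent of $k$.
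\end{lem}

\noindent\textbf{Proof.} Choose $\kappa>0$ with $\mu_{ik}\le-2\kappa^2$ for large $k$. By the weak maximum principle,
\[
0\le w_{ik}\le(-\Delta+2\kappa^2)^{-1}(W_{ik}w_{ik}).
\]
The functions $W_{ik}w_{ik}$ converge in $L^2$, so the right side converges in $H^2(\R^2)$. Hence the $w_{ik}$ are uniformly bounded and tend to zero at infinity uniformly in $k$. Outside a fixed ball we then have $(-\Delta+\kappa^2)w_{ik}\le0$, and comparison gives $w_{ik}\le Ce^{-\kappa|x|}$. The equation yields $|\Delta w_{ik}|\le Ce^{-\kappa|x|/2}$, and interior gradient estimates complete the proof. \qed

\begin{lem}\label{radH}
If $h_{ij}=\kappa_{ij}|x|^p$ with $p>0$, $\kappa_{ij}\ge0$ and $\kappa_{1j}+\kappa_{2j}>0$, then $0$ is the only global minimum point of $H_j$, and $D^2H_j(0)$ is positive definite.
\end{lem}

\noindent\textbf{Proof.} Since $U_i$ is strictly decreasing, $\int_{|x+y|\ge a}U_i^2>\int_{|x|\ge a}U_i^2$ for all $y\ne0$ and $a>0$. Integrating against $pa^{p-1}da$ gives $H_j(y)>H_j(0)$. As $H_j$ is radial, $D^2H_j(0)=\frac12\Delta H_j(0)\,I$, and
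\[
\Delta H_j(0)=\sum_i\kappa_{ij}\int|x|^p\Delta(U_i^2)=-2p\sum_i\kappa_{ij}\int|x|^{p-1}U_iU_i'>0 .
\]
This proves the lemma. \qed

\end{document}
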